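# Exact Subspace Segmentation without Independence under Adversarial Outliers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study data made of samples from a union of unknown subspaces, mixed with outliers. We give a deterministic polynomial-time algorithm that exactly recovers *every* arrangement of pairwise disjoint subspaces of dimension at most $r$, and identifies the outliers, once each subspace holds an $\alpha$ fraction of the data and $(2r)^{O(\log(2/\alpha))}$ generic samples. No condition on angles, incoherence or the sampling density is needed, and the subspaces may even share a fixed fraction of their dimensions. The outliers may be adversarial and may form most of the data, provided they do not crowd into a low-dimensional subspace or a slight enlargement of a true one. For a single subspace of $\mathbb R^d$, the algorithm lowers the inlier threshold $r/d$ of Hardt and Moitra to about $(r/d)^t$ for any fixed $t$. This was previously known for randomly perturbed outliers. We also show that improving our guarantee for any $t$ would improve the Hardt–Moitra threshold itself, and that no analytic feature map gives a better lifting than ours.

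## 1 Introduction

Suppose that a collection $X$ of $n$ nonzero points in $\mathbb R^d$ splits as
$$X=X_1\cup\dots\cup X_k\cup C,\tag{1}$$
where $X_i$ consists of samples from a subspace $S_i$ of dimension at most $r$, and $C$ consists of outliers. Each $X_i$ holds at least an $\alpha$ fraction of the points. The subspaces, their number and the partition are hidden. For which arrangements can (1) be computed exactly in polynomial time? Is it enough that no two subspaces meet? How many outliers can be tolerated if an adversary places them?

This is subspace segmentation with outliers. Liu, Xu and Yan (2012) proved that Low-Rank Representation finds the outliers and the row space of the samples when the outlier fraction is $O(1/r_0)$, where $r_0=\dim\sum_iS_i$. The row space yields the segmentation for *independent* subspaces (Costeira and Kanade, 1998), which requires $\sum_i\dim S_i\le d$. For subspaces that are only *pairwise disjoint*, their evidence was numerical.

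We show that pairwise disjointness is enough. Our method, *Low-Degree Interpolation* (LDI), fits a polynomial of low degree and uses its derivatives to enclose each $S_i$ in smaller and smaller subspaces. For $k$ clusters of equal size and any fixed outlier fraction below one, it needs $(2r)^{O(\log 2k)}$ samples per cluster. Its running time is a fixed polynomial in the size of the input.

Earlier guarantees for dependent subspaces are either restricted or exponential. Sparse subspace clustering needs conditions on the angles and on the spread of the samples (Soltanolkotabi and Candès, 2012; Elhamifar and Vidal, 2013). RANSAC tries about $\alpha^{-r}$ subsets (Fischler and Bolles, 1981). Algebraic subspace clustering treats general arrangements without outliers, but fits polynomials of degree $k$ and needs at least $\binom{r+k-1}{k}$ samples (Vidal et al., 2005; Tsakiris and Vidal, 2017). Chandra et al. (2024) use a lower degree when the tensor powers of the subspaces are independent, and leave outliers open. Their condition fails in every degree below $k-1$ for the disjoint subspaces $S_j=\{(u,ju):u\in\mathbb R^r\}$.

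For a single subspace, Hardt and Moitra (2013) solved the problem for data in general position when $\alpha>r/d$. They proved Small Set Expansion hardness below this threshold for unrestricted data. Tyler's estimator has its transition at the same point (Lerman and Zhang, 2026). The work closest to ours is that of Bhaskara et al. (2019), who reach $\alpha\approx(r/d)^t$ by finding linear dependencies among tensor powers of the points. They assume that the outliers, as well as the samples, are randomly perturbed. An adversary can create such dependencies among the outliers, so we need a different way to extract the subspace. Other results allow arbitrary outliers, but assume Gaussian-like samples and take time $d^{\mathrm{poly}(1/\alpha)}$ (Raghavendra and Yau, 2020; Bakshi and Kothari, 2021), or give approximation guarantees (Gao et al., 2025).

Several ingredients of LDI are borrowed. The search for a dense flat follows Hardt and Moitra, and applying it to lifted points follows Bhaskara et al. Gradients as normal vectors, and descending chains of hyperplanes, come from algebraic subspace clustering. Interpolating through corrupted data is the idea of Sudan (1997), and passing to derivatives at singular points is familiar from Guth and Katz (2010). Our contribution is a guarantee that depends only on how many points lie in the *linear* subspaces containing $S_i$. This is what permits arbitrary arrangements, logarithmic degree and adversarial outliers at the same time.

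## 2 Preliminaries

### 2.1 Summary of Notations

Points are counted with multiplicity. A *form* is a homogeneous polynomial. The forms of degree $t$ on an $\ell$-dimensional space make up a vector space of dimension $N_t(\ell)=\binom{\ell+t-1}{t}$, and
$$\frac{N_t(\ell)}{N_t(s)}=\prod_{a=0}^{t-1}\frac{\ell+a}{s+a}\ \ge\ \frac{\ell}{s}\qquad(\ell\ge s\ge1,\ t\ge1).\tag{2}$$
The *degree-$t$ lift* of a point is the vector of all degree-$t$ monomials in its coordinates. We write $\partial^\beta f$ for a partial derivative of order $|\beta|$, and $r_i=\dim S_i$. The integer $m$ is a lower bound on the cluster size, and $\alpha=m/n$. The *$t$-density* of a nonzero subspace $L$ is
$$\rho_t(L)=\frac{|X\cap L|}{N_t(\dim L)}.$$
Running times count bit operations on rational input, except in Theorem 5, which uses real arithmetic.

### 2.2 Disjoint and Separated Subspaces

**Definition 1.** For $0<\delta\le1$, the subspaces are *$\delta$-separated* if $\dim(S_i+S_j)\ge(1+\delta)\min(r_i,r_j)$ for all $i\ne j$.

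Pairwise disjoint subspaces are $1$-separated, however small their angles are. Two $\delta$-separated subspaces of equal dimension may share a $1-\delta$ fraction of it.

### 2.3 Relation Between Density and Segmentation

Consider disjoint subspaces of equal dimension $r$. A subspace $L\supsetneq S_i$ that contains a second cluster has dimension at least $2r$. For $t\ll r$, doubling the dimension multiplies $N_t$ by about $2^t$, while the number of points grows by a factor of at most $1/\alpha$. So for $t\approx\log_2(1/\alpha)$, each $S_i$ is denser than every such $L$. It therefore suffices to find subspaces that are denser than all their enlargements.

### 2.4 Relation Between Density and Interpolation

The basic operation takes a subspace $L$ spanned by data points and a degree $t$. It produces proper subspaces of $L$.

**Split$(L,t)$.** Let $Y=X\cap L$, and choose a basis of $L$ from $Y$.

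1. Put $D=\dim L$ if $N_t(\dim L)\le n$. Otherwise let $D$ be the least integer with $N_t(D)>n$. Let $\pi:L\to\mathbb R^D$ keep the first $D$ coordinates, and put $\lambda=|Y|/N_t(D)$.
2. For $A\subseteq Y$, let $\operatorname{rk}(A)$ be the rank of the degree-$t$ lifts of $\pi(A)$. Find $A$ minimizing $\lambda\operatorname{rk}(A)-|A|$, taking $A=\emptyset$ if the minimum is zero. Choose a nonzero form $f$ of degree $t$ on $\mathbb R^D$ that vanishes on $\pi(A)$.
3. For each $x\in Y$, choose $\beta$ of least order with $a_x=\nabla\partial^\beta f(\pi x)\ne0$. Output the span of $\{y\in Y:\langle a_x,\pi y\rangle=0\}$.

**LDI$(X,m)$.** Start with the pool $\{\operatorname{span}X\}$. Repeat the following $d$ times, then return the pool.

1. Take as candidates the pool members and the outputs of Split$(L,t)$, for all pool members $L$ and all $1\le t\le n$.
2. Scan the candidates in order of nondecreasing dimension. Keep a candidate if it contains at least $m/2$ points that lie in no previously kept candidate. The kept candidates form the new pool.

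## 3 Settings and Results

### 3.1 Problem Settings

#### 3.1.1 Richness and Crowding

**Definition 2.** Let $I$ be a collection of points in a subspace $S$. Its *richness* in degree $t$ is
$$\sigma_t(I)=\min_{F}\frac{|\{x\in I: g(x)\neq0\text{ for some }g\in F\}|}{\dim F},$$
where $F$ ranges over nonzero linear spaces of degree-$t$ forms on $S$. Its *crowding* $h(I)$ is the largest number of points of $I$ in a proper subspace of $S$.

Always $\sigma_t(I)\le|I|/N_t(\dim S)$. If $\sigma_t(I)>0$, no nonzero form of degree $t$ on $S$ vanishes on $I$. In that case $I$ spans $S$, and $\sigma_t(I)\ge1$ because evaluation on $I$ is injective on each $F$.

#### 3.1.2 Generic Samples

**Definition 3.** The collection $I\subset S$ is *generic* if, for every $t\ge1$, every subcollection of at most $N_t(\dim S)$ points has linearly independent degree-$t$ lifts.

**Lemma 1.** *Independent samples from any distributions that have densities on $S$, or on its unit sphere, are generic almost surely. If $I$ is generic and $s=\dim S$, then $h(I)\le s-1$, and $\sigma_t(I)=|I|/N_t(s)$ whenever $|I|\ge N_t(s)$.*

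We say that the samples in (1) are generic if each $X_j$ is generic in $S_j$ and has no point in another $S_i$ with $r_i\le r_j$. The second requirement also holds almost surely under the sampling of Lemma 1.

#### 3.1.3 Dispersed Outliers

**Definition 4.** The outliers are *dispersed* if they lie outside $\bigcup_iS_i$ and

(i) every subspace of dimension at most $r$ contains at most $m/2$ of them;

(ii) every $L\supsetneq S_i$ with $\dim L<(1+\delta)r_i$ contains at most $(\dim L-r_i)\,m/(2r)$ of them.

Condition (i) keeps the outliers from forming a cluster of their own. Condition (ii) concerns only slight enlargements of the true subspaces. Any $m/(2r)$ outliers satisfy both. So does any number of outliers in general position, if $d\ge(1+\delta)r$ and $m\ge2r$. The outliers may depend on the samples and may obey arbitrary nonlinear relations.

### 3.2 The Main Result

To segment the data, run LDI with parameter $m$. Among the returned subspaces of dimension at most $r$ that contain at least $m$ points, choose one of least dimension. Report its points as a cluster, delete them, and repeat. When no subspace qualifies, report the remaining points as outliers.

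**Theorem 1.** *Let $S_1,\dots,S_k$ be any $\delta$-separated subspaces of dimension at most $r$. Suppose that the samples are generic, $|X_i|\ge m=\alpha n$ for all $i$, the outliers are dispersed, and*
$$m\ \ge\ (2/\alpha)^{4\ln(er)/\delta}.\tag{3}$$
*Given $X$, $m$ and $r$, the procedure above returns $S_1,\dots,S_k$ and the partition (1) exactly, in deterministic polynomial time.*

The right side of (3) equals $(er)^{4\ln(2/\alpha)/\delta}$. It is polynomial in $r$ for fixed $\alpha,\delta$, and quasi-polynomial in $r$ and $1/\alpha$ for fixed $\delta$. Theorem 1 follows from a statement that assumes nothing about the other points.

**Theorem 2.** *LDI$(X,m)$ runs in polynomial time and returns at most $2n/m$ subspaces. Let $S$ be a nonzero subspace, and let $I\subseteq X\cap S$ satisfy $|I|\ge m$ and $h(I)\le m^2/(4n)$. For every $1\le t\le n$, some returned subspace $T\supseteq S$ satisfies*
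$$\dim T\le\max\{\dim L:\ L\supseteq S,\ \rho_t(L)\ge\sigma_t(I)\}.\tag{4}$$
*In particular, $S$ itself is returned if $\rho_t(L)<\sigma_t(I)$ for all $L\supsetneq S$.*

**Corollary 1.** *Let an $r$-dimensional subspace $S$ contain $m=\alpha n$ generic samples.*

*(a) If (3) holds, then whatever the other points are, LDI returns a subspace containing $S$ of dimension less than $(1+\delta)r$.*

*(b) Suppose that $t\le n$, $m\ge\max\{N_t(r),4r/\alpha\}$ and*
$$\alpha>N_t(r)/N_t(d).$$
*If every $L$ with $S\subsetneq L\subsetneq\mathbb R^d$ contains fewer than $(\dim L-r)m/r$ other points, then LDI returns $S$.*

General position in the sense of Hardt and Moitra allows only $\dim L-r$ outliers in such an $L$, so it implies the hypothesis on outliers in (b). For example, if $r=d/2$ and the outliers are in general position, any constant inlier fraction suffices with polynomially many samples.

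### 3.3 Proof Outline

Suppose that a pool member $L\supseteq S$ has $\rho_t(L)<\sigma_t(I)$. We show that the next pool has a smaller member containing $S$. There are three steps, proved in full in the appendix.

**Interpolation.** The form $f$ vanishes on all of $\pi S$. Otherwise, adding $I$ to $A$ would gain more points than it costs in rank.

**Differentiation.** The outliers can force $f$ to be singular along $\pi S$. However, some derivative of $f$ vanishes on $\pi S$ and has a nonzero gradient at one of the samples. This gradient defines a hyperplane of $L$ containing $S$.

**Pruning.** We do not know which sample gives this hyperplane, and following all of them would take exponential time. The greedy scan keeps the pool small. By the crowding bound, it discards a subspace containing $S$ only after keeping another that contains $S$ and is no larger.

## 4 Sharpness and Stability

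### 4.1 The Threshold

Fix $t\ge1$ and $\tau,\alpha\in(0,1)$, and let $r=\lfloor\tau d\rfloor$. Consider two promise problems. In each, the task is to output a list containing a hidden $r$-dimensional subspace $S$. Write $I=X\cap S$, and call $L$ *intermediate* if $S\subsetneq L\subsetneq\mathbb R^d$.

- $\mathsf P_t(\tau,\alpha)$ promises that $|I|\ge\alpha n$, $h(I)\le|I|^2/(4n)$ and $\sigma_t(I)=\rho_t(S)$, and that $\rho_t(L)<\rho_t(S)$ for every intermediate $L$.
- $\mathsf G(\tau,\alpha)$ promises that $|I|\ge\max\{\alpha n,5r/\alpha\}$, that any $r$ points of $I$ are independent, and that every intermediate $L$ contains at most $\dim L-r$ outliers.

The second is the general-position problem, with Hardt–Moitra threshold $\alpha=\tau$.

**Theorem 3.** *$\mathsf P_t(\tau,\alpha)$ is solvable in polynomial time when $\alpha>\tau^t$. If it is solvable in polynomial time for some $\alpha<\tau^t$, then so is $\mathsf G(\tau,\alpha_0)$ for some $\alpha_0<\tau$.*

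This is a reduction rather than a hardness theorem, since the hardness result of Hardt and Moitra does not include the promises of $\mathsf G$.

### 4.2 Other Feature Maps

One might hope to save samples by using a different lift. The next result shows that the monomial lift compresses a typical subspace as much as possible.

**Theorem 4.** *Let $\Phi:\mathbb R^d\to\mathbb R^N$ have linearly independent real-analytic coordinates, with $N\le N_t(d)$. For almost every $r$-dimensional subspace $S$,*
$$\frac{\dim\operatorname{span}\Phi(S)}{N}\ \ge\ \frac{N_t(r)}{N_t(d)}.$$

Take $d=3r$ and $t=\lfloor\log_3k\rfloor$ with $k\ge3$. If $N\le N_t(d)$, a typical lifted subspace fills at least a $1/k$ fraction of the feature space, so a $1/k$ fraction of the points does not make it dense. If $N>N_t(d)$, apply the theorem to $N_t(d)$ of the coordinates. The lifted subspace then has dimension at least $N_t(r)\ge(r/t)^t$. In this sense a quasi-polynomial sample size is inherent in lifting.

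### 4.3 Noise

For a single subspace, the method tolerates noise. Let $P_S$ be the orthogonal projection onto $S$, and let $\|g\|_S$ be the maximum of $|g|$ on the unit sphere of $S$.

**Theorem 5.** *There is an absolute constant $C_0$ such that the following holds for $\kappa,\theta\in(0,1]$. Let $X$ consist of unit vectors, and let $I\subseteq X$ satisfy $|I|/n\ge C_0N_t(r)/N_t(d)$. Suppose that each $x\in I$ is within $\varepsilon\le\kappa(\kappa\theta/(4td))^t$ of a unit vector $\bar x$ in an $r$-dimensional subspace $S$, and that*

*(i) every form $g$ of degree at most $t$ on $S$ satisfies $|g(\bar x)|\ge\kappa\|g\|_S$ for at least half of the $x\in I$;*

*(ii) for every unit vector $a$ with $\|P_Sa\|\le\theta$, at most $|I|/r$ points outside $I$ satisfy $|\langle a,x\rangle|\le2\theta$.*

*Given $t,r,\theta$, a randomized algorithm runs in time $\mathrm{poly}(n,N_t(d))$ and, with probability $0.99$, lists an $r$-dimensional subspace $\hat S$ with $\|P_{\hat S^\perp}P_S\|=O(\sqrt r\,\varepsilon/\kappa)$.*

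## 5 Conclusion

Exact and efficient segmentation does not require independent subspaces or a minority of outliers. With enough generic samples, it suffices that each subspace be denser than its enlargements, and for disjoint subspaces logarithmic degree achieves this.

Two limitations remain. The sample size in Theorem 1 is quasi-polynomial when $r$ and $k$ both grow, and Theorem 4 indicates that removing this needs a method other than lifting. Also, we prove stability for one subspace only, and a noisy version of Theorem 1 is open.

## References

A. Bakshi and P. K. Kothari (2021). List-decodable subspace recovery: dimension independent error in polynomial time. In *SODA*.

A. Bhaskara, A. Chen, A. Perreault and A. Vijayaraghavan (2019). Smoothed analysis in unsupervised learning via decoupling. In *FOCS*. arXiv:1811.12361.

P. Chandra, A. Garg, N. Kayal, K. Mittal and T. Sinha (2024). Learning arithmetic formulas in the presence of noise: a general framework and applications to unsupervised learning. In *ITCS*. arXiv:2311.07284.

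J. Costeira and T. Kanade (1998). A multibody factorization method for independently moving objects. *Int. J. Comput. Vis.*, **29**.

E. Elhamifar and R. Vidal (2013). Sparse subspace clustering: algorithm, theory, and applications. *IEEE TPAMI*, **35**.

M. Fischler and R. Bolles (1981). Random sample consensus. *Commun. ACM*, **24**.

C. Fortuin, P. Kasteleyn and J. Ginibre (1971). Correlation inequalities on some partially ordered sets. *Commun. Math. Phys.*, **22**.

C. Gao, L. Shan, V. Srinivas and A. Vijayaraghavan (2025). Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875.

M. Green (1989). Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann. *Lecture Notes in Math.*, **1389**.

M. Grötschel, L. Lovász and A. Schrijver (1981). The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica*, **1**.

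L. Guth and N. H. Katz (2010). Algebraic methods in discrete analogs of the Kakeya problem. *Adv. Math.*, **225**.

M. Hardt and A. Moitra (2013). Algorithms and hardness for robust subspace recovery. In *COLT*. arXiv:1211.1041.

D. Haussler and E. Welzl (1987). ε-nets and simplex range queries. *Discrete Comput. Geom.*, **2**.

J. Herzog and D. Popescu (1998). Hilbert functions and generic forms. *Compositio Math.*, **113**.

O. D. Kellogg (1928). On bounded polynomials in several variables. *Math. Z.*, **27**.

G. Lerman and T. Zhang (2026). The sharp phase transition of Tyler's M-estimator for robust subspace recovery. arXiv:2606.06782.

G. Liu, H. Xu and S. Yan (2012). Exact subspace segmentation and outlier detection by low-rank representation. In *AISTATS*. arXiv:1109.1646.

P. Raghavendra and M. Yau (2020). List decodable subspace recovery. In *COLT*. arXiv:2002.03004.

M. Soltanolkotabi and E. Candès (2012). A geometric analysis of subspace clustering with outliers. *Ann. Statist.*, **40**.

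M. Sudan (1997). Decoding of Reed Solomon codes beyond the error-correction bound. *J. Complexity*, **13**.

M. Tsakiris and R. Vidal (2017). Filtrated algebraic subspace clustering. *SIAM J. Imaging Sci.*, **10**.

R. Vidal, Y. Ma and S. Sastry (2005). Generalized principal component analysis (GPCA). *IEEE TPAMI*, **27**.

## Appendix

### A.1 Proof of Lemma 1

Let $N=N_t(s)$. Given fewer than $N$ points of $S$, some nonzero degree-$t$ form on $S$ vanishes on all of them. A new sample almost surely avoids its zero set, so the new lift is outside the span of the previous lifts. Induction and a countable union bound prove genericity. The case $t=1$ gives $h(I)\le s-1$.

If $\dim F=c$, the lifts of the common zeros of $F$ lie in a space of dimension $N-c$. So at most $N-c$ generic points are common zeros, and at least $|I|-N+c\ge c|I|/N$ are not. Equality holds for $c=N$. ∎

### A.2 Proof of Theorem 2

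First, Split is well defined. If the minimum in step 2 is negative, then $\lambda\operatorname{rk}(A)<|A|\le|Y|=\lambda N_t(D)$. Otherwise $A=\emptyset$. In both cases $\operatorname{rk}(A)<N_t(D)$, so $f$ exists. Some derivative of $f$ of order $t$ is a nonzero constant, so $\beta$ exists in step 3.

In the next two lemmas, assume that $S\subseteq L$ and $\sigma:=\sigma_t(I)>\rho_t(L)$.

**Lemma 2 (Interpolation).** *The form $f$ vanishes on $\pi S$.*

*Proof.* We have $\lambda<\sigma$. Indeed, either $D=\dim L$ and $\lambda=\rho_t(L)$, or $N_t(D)>n$ and $\lambda<1\le\sigma$.

Let $J$ be the space of degree-$t$ forms vanishing on $\pi(A)$, so that $\dim J=N_t(D)-\operatorname{rk}(A)$. Let $F=\{(g\circ\pi)|_S:g\in J\}$, and suppose that $c=\dim F\ge1$.

The kernel of $J\to F$ has dimension $\dim J-c$, and its members vanish on $\pi(A\cup I)$. Hence $\operatorname{rk}(A\cup I)\le\operatorname{rk}(A)+c$. By Definition 2, at least $c\sigma$ points of $I$ are not common zeros of $F$, and these points are not in $A$. Replacing $A$ by $A\cup I$ thus lowers the objective by at least $c(\sigma-\lambda)>0$. This contradicts minimality, so $F=\{0\}$. ∎

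**Lemma 3 (Differentiation).** *Some output $L'$ of Split$(L,t)$ satisfies $S\subseteq L'\subsetneq L$.*

*Proof.* Let $e$ be the least order of a derivative $\partial^\gamma f$ that does not vanish identically on $\pi S$. By Lemma 2, $1\le e\le t$. Multiply $((\partial^\gamma f)\circ\pi)|_S$ by any nonzero form of degree $e$ on $S$. The product is a nonzero form of degree $t$, so it is nonzero at some $x\in I$. Thus $\partial^\gamma f(\pi x)\ne0$.

All derivatives of order below $e$ vanish at $\pi x$. So step 3, applied to this $x$, chooses $|\beta|=e-1$. Then $\partial^\beta f$ vanishes on the linear space $\pi S$, and its gradient $a_x$ at $\pi x$ is orthogonal to $\pi S$. Since $\pi$ is onto and $a_x\ne0$, the set $\{y\in L:\langle a_x,\pi y\rangle=0\}$ is a hyperplane of $L$ containing $S$. The data points in this hyperplane include $I$, which spans $S$. ∎

**Lemma 4 (Pruning).** *The new pool has at most $2n/m$ members. If a candidate $L$ contains $S$, then some member of the new pool contains $S$ and has dimension at most $\dim L$.*

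*Proof.* Each kept candidate covers at least $m/2$ new points, which gives the size bound. Suppose that $L$ is discarded. Then more than $m/2$ points of $I$ lie in previously kept candidates. One of these, $L'$, contains more than $(m/2)/(2n/m)=m^2/(4n)\ge h(I)$ points of $I$. Hence $L'\cap S=S$. The order of the scan gives $\dim L'\le\dim L$. ∎

We now prove (4). Its right side, call it $\ell^*$, is defined because $\rho_t(S)\ge\sigma_t(I)$. Since $h(I)\le m/4<|I|$, the collection $I$ spans $S$, so the initial pool member contains $S$.

Let $\ell_j$ be the least dimension of a pool member containing $S$ after $j$ rounds. Lemma 4 gives $\ell_{j+1}\le\ell_j$. If $\ell_j>\ell^*$, a member attaining $\ell_j$ has density below $\sigma_t(I)$, and Lemmas 3 and 4 give $\ell_{j+1}<\ell_j$. Therefore $\ell_d\le\ell^*$.

It remains to bound the running time. There are $O(dn^2)$ calls to Split. In each call, either $N_t(D)\le n$, or $N_t(D-1)\le n$ with $D\ge2$. Since $N_t(D)\le(t+1)N_t(D-1)$, we have $N_t(D)\le(n+1)n$. The number of derivatives of order at most $t$ is $N_t(D+1)\le(n+1)N_t(D)$.

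The objective in step 2 is submodular and can be evaluated by Gaussian elimination. A rational submodular function given by an evaluation oracle can be minimized in polynomial time (Grötschel et al., 1981). Every pool member is spanned by input points, so coordinates are ratios of minors of $X$ and bit lengths do not grow across rounds. Lifting multiplies these lengths by at most $t\le n$. ∎

### A.3 Proofs of Theorem 1 and Corollary 1

**Lemma 5.** *Assume (3), and let $1\le s\le r$. Then $m\ge16r^2/\alpha$, and there is an integer $1\le t\le m$ with*
$$N_t(s)\le m\qquad\text{and}\qquad N_t(\lceil(1+\delta)s\rceil)>N_t(s)/\alpha.$$

*Proof.* From (3), $m\ge(2/\alpha)^4\,2^{4\ln r}\ge16r^2/\alpha$.

Put $g=\lceil\delta s\rceil\le s$ and
$$R(t)=\frac{N_t(s+g)}{N_t(s)}=\prod_{a=0}^{t-1}\Big(1+\frac g{s+a}\Big).$$
Let $t$ be least with $R(t)>1/\alpha$. Each factor is at most $2$, so $R(t)\le2/\alpha$. Also $(s+t-1)/s\le R(t-1)\le1/\alpha$, so $t\le s/\alpha\le m$.

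Using $\ln(1+x)\ge x/2$ on $[0,1]$, we get
$$\frac{4\ln(es)}{\delta}\ln\Big(1+\frac g{s+a}\Big)\ \ge\ \frac{2s\ln(es)}{s+a}\ \ge\ \ln\frac{s+a}{a+1}.$$
To check the last step, note that for $a<s$ the middle term is at least $\ln(es)$ and the right side is at most $\ln s$. For $a\ge s$, the middle term is at least $s/a$ and the right side is at most $(s-1)/(a+1)$.

Summing over $a<t$ gives $N_t(s)\le R(t)^{4\ln(es)/\delta}\le m$. ∎

*Proof of Theorem 1.* Since $k\le1/\alpha$, Lemma 5 gives $k(r-1)<m/(16r)$ and $m^2/(4n)\ge r$.

Assume inductively that the remaining data are $C$ and some whole clusters. Let $S_i$ have least dimension among the remaining subspaces, and take $t$ from Lemma 5 with $s=r_i$. By Lemma 1, $\sigma_t(X_i)=|X_i|/N_t(r_i)$, and $X_i$ meets the crowding condition of Theorem 2. Consider $L\supsetneq S_i$ of dimension $\ell$.

If $\ell\ge(1+\delta)r_i$, then $\rho_t(L)\le n/N_t(\ell)<m/N_t(r_i)\le\sigma_t(X_i)$.

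If $\ell<(1+\delta)r_i$, separation implies that $L$ contains no other remaining $S_j$. So it contains at most $r-1$ points of each other remaining cluster. By Definition 4(ii) and (2), the number of remaining points in $L$ is at most
$$|X_i|+k(r-1)+\frac{(\ell-r_i)m}{2r}\ <\ |X_i|\,\frac{\ell}{r_i}\ \le\ |X_i|\,\frac{N_t(\ell)}{N_t(r_i)}.$$
Again $\rho_t(L)<\sigma_t(X_i)$.

By Theorem 2, LDI returns $S_i$. The subspace $T$ chosen by the procedure therefore has dimension at most $r_i$. If $T$ were none of the remaining subspaces, it would contain none of them. It would then hold at most $k(r-1)+m/2<m$ remaining points, a contradiction. So $T$ is a remaining $S_j$ of least dimension. By genericity, the remaining points in $T$ are exactly $X_j$, which continues the induction.

When only $C$ is left, Definition 4(i) makes the procedure stop. LDI is called at most $k+1$ times. ∎

*Proof of Corollary 1.* For (a), take $t$ from Lemma 5 with $s=r$. The first case above shows that every $L\supseteq S$ of dimension at least $(1+\delta)r$ has density below $\sigma_t(I)$, where $I$ denotes the samples. Apply (4).

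For (b), Lemma 1 gives $\sigma_t(I)=m/N_t(r)$ and $h(I)<r\le m^2/(4n)$. The bound on $\alpha$ gives $\rho_t(\mathbb R^d)<\sigma_t(I)$. Every other $L\supsetneq S$ contains fewer than $m\dim L/r$ points, so $\rho_t(L)<\sigma_t(I)$ by (2). Apply Theorem 2. ∎

### A.4 Proof of Theorem 3

For bounded $d$ we can list all spans of $r$ data points, so assume that $d$ is large. Since $N_t(r)/N_t(d)\to\tau^t$, the first claim follows by running LDI for every $m\le n$.

For the second claim, fix $\alpha_0\in(\alpha^{1/t},\tau)$. Let $x_1,\dots,x_{n_0}$ be an instance of $\mathsf G(\tau,\alpha_0)$ with $m_0$ inliers. We may assume that $m_0$ is known, by trying all values. We build an instance of $\mathsf P_t(\tau,\alpha)$ with the same $S$.

Write $(a)_s=a(a-1)\cdots(a-s+1)$, and let $K$ be an integer chosen below. For every $1\le s\le t$, indices $i_1<\dots<i_s$, positive integers $a_1+\dots+a_s=t$ and $c\in\{1,\dots,K\}^s$, create the point
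$$\sum_{j=1}^sa_jc_jx_{i_j}\quad\text{with weight}\quad K^{-s}\frac{(r)_s}{(m_0)_s}.$$
Multiplying by $K^t(m_0)_t$ turns the weights into integer multiplicities. The promises are unaffected by this scaling, so we work with weights.

The points built from a given set of $M$ original points have total weight $w(M)$. This weight and $N_t(\ell)$ have parallel expansions:
$$w(M)=\sum_{s=1}^t\binom{t-1}{s-1}\binom rs\frac{(M)_s}{(m_0)_s},\qquad N_t(\ell)=\sum_{s=1}^t\binom{t-1}{s-1}\binom rs\frac{(\ell)_s}{(r)_s}.\tag{5}$$
In particular, $w(m_0)=N_t(r)$. Take $K=\lceil2w(n_0)\rceil\ge r$. The new instance has polynomial size.

*Inlier fraction.* Any $t$ original outliers are independent modulo $S$. So a new point lies in $S$ exactly when all its constituents do, and no new point is zero. The inlier fraction is
$$\frac{w(m_0)}{w(n_0)}\ge\frac{(m_0)_t}{(n_0)_t}\ge(1-o(1))\alpha_0^t>\alpha.$$

*Richness.* Choose $r$ original inliers uniformly at random, and scale them by independent uniform elements of $\{1,\dots,K\}$. They form a basis of $S$. Consider the $N_t(r)$ points whose coordinates in this basis are nonnegative integers summing to $t$. Each new inlier is selected with probability equal to its weight.

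The selected points have independent lifts. Indeed, the degree-$t$ form
$$\prod_i\prod_{j=0}^{b_i-1}\Big(y_i-\frac jt\sum_ly_l\Big)$$
is nonzero at the point $b$ and vanishes at all the others. So at least $\dim F$ selected points lie outside the common zero set of any space $F$ of degree-$t$ forms. Taking expectations gives $\sigma_t\ge1=\rho_t(S)$, and hence equality.

*Intermediate subspaces.* If a constituent lies outside a subspace $L$, then at most a $1/K$ fraction of the choices of $c$ put the new point in $L$. An intermediate $L$ of dimension $r+j$ contains at most $m_0+j$ original points. Its weight is therefore at most $w(m_0+j)+1/2$.

By (5), $w(m_0+j)$ is termwise at most $N_t(r+j)$, and the terms with $s=1$ differ by $j(1-r/m_0)\ge4/5$. Hence $\rho_t(L)<1$.

*Crowding.* A proper subspace of $S$ contains fewer than $r$ original inliers. The terms with $s<t$ make up an $o(1)$ fraction of $N_t(r)$. So the subspace's share of the new inliers is at most
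$$\frac{w(r)}{N_t(r)}+\frac1K\le\Big(\frac r{m_0}\Big)^t+o(1)\le\frac{\alpha_0^t}5+o(1).$$
This is less than a quarter of the inlier fraction, as required. ∎

### A.5 Proof of Theorem 4

We use two known results.

- *Green's restriction theorem*, in lexicographic form (Green, 1989; Herzog and Popescu, 1998). Let $W$ be a space of degree-$e$ forms in $x_1,\dots,x_d$, and let $B$ consist of the first $\dim W$ monomials of degree $e$ in lexicographic order. The restriction of $W$ to a general hyperplane has dimension at least the number of monomials of $B$ that do not involve $x_d$.
- *The FKG inequality* (Fortuin et al., 1971). Under the uniform measure on a finite distributive lattice, any two down-sets are nonnegatively correlated.

Let $F$ be the span of the coordinates of $\Phi$, so that $\dim\operatorname{span}\Phi(S)=\dim F|_S$. Let $F_e$ consist of zero and the degree-$e$ forms that occur as lowest-order Taylor terms at the origin of members of $F$. Then $\sum_e\dim F_e=N$. Also $\dim F|_S\ge\sum_e\dim F_e|_S$, since functions with independent lowest-order terms are independent. It thus suffices to treat one space $W=F_e$, with $\dim W\le N_t(d)$.

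Deleting the monomials that involve the last variable turns a lexicographic initial segment into another one. Iterating Green's theorem therefore shows that, for almost every $S$, $\dim W|_S$ is at least the number of monomials of $B$ in $x_1,\dots,x_r$ alone. Multiplication by $x_1$ maps an initial segment to an initial segment and preserves this number. Since $|B|\le N_t(d)$, we may take $B$ to have degree $t$.

Identify degree-$t$ monomials with sequences $i_1\le\dots\le i_t$ in $\{1,\dots,d\}$. These form a distributive lattice under the coordinatewise order. Both $B$ and $\{i_t\le r\}$ are down-sets, so their intersection has size at least $|B|\,N_t(r)/N_t(d)$. ∎

### A.6 Proof of Theorem 5

We use the following facts. In a range space of VC dimension $v$, a sample of $O(v)$ independent points meets every range of measure at least $1/2$, with probability $0.9$ (Haussler and Welzl, 1987). A form $g$ of degree $j$ on $S$ has gradient of norm at most $j\|g\|_S$ on the unit sphere of $S$ (Kellogg, 1928).

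*Interpolation.* Draw $N_t(d)-1$ points of $X$ independently and uniformly. Choose a degree-$t$ form $f$ vanishing on them, scaled so that $\max_{|\gamma|=t}|\partial^\gamma f|=1$. By Taylor's formula, $|\partial^\gamma f|\le d^{(t-|\gamma|)/2}$ on the unit ball. So $f$ and its derivatives are $d^{t/2}$-Lipschitz there. Put $\omega=\kappa\theta/(4t\sqrt d)$, so that $d^{t/2}\varepsilon\le\kappa\omega^t$.

For degree-$t$ forms $g$, the sets in (i) are unions of two halfspaces in dimension $N_t(r)$, and have VC dimension $O(N_t(r))$. If $C_0$ is large, then with probability $0.8$ the drawn inliers meet all these sets. In that event some drawn inlier satisfies $\kappa\|f\|_S\le|f(\bar x)|\le\kappa\omega^t$, so $\|f\|_S\le\omega^t$.

*Differentiation.* Let $M_e=\max_{|\gamma|=e}\|\partial^\gamma f\|_S$. Then $M_0\le\omega^t$ and $M_t=1$. Let $e\ge1$ be least with $M_e\ge\omega^{t-e}$, so that $M_{e-1}\le\omega^{t-e+1}$.

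Take $\gamma$ attaining $M_e$, and obtain $\beta$ by lowering one entry of $\gamma$ by one. By (i), some $x\in I$ has $|\partial^\gamma f(\bar x)|\ge\kappa\omega^{t-e}$. The vector $u=\nabla\partial^\beta f(x)$ differs from $\nabla\partial^\beta f(\bar x)$ by at most $\sqrt d\,\kappa\omega^t$. Using Kellogg's inequality for the second bound below,
$$\|u\|\ge\tfrac12\kappa\omega^{t-e},\qquad\|P_Su\|\le(t+\sqrt d)\,\omega^{t-e+1}\le\tfrac12\kappa\theta\,\omega^{t-e}.$$
Thus $a=u/\|u\|$ satisfies $\|P_Sa\|\le\theta$. The algorithm tries all pairs $(x,\beta)$.

*Refitting.* The slab $|\langle a,y\rangle|\le2\theta$ contains $I$ and, by (ii), at most $|I|/r$ other points. Draw $q=\Theta(r)$ points from it, with a large enough constant, and use them as the columns of a matrix $Z$. Output the span $\hat S$ of the top $r$ left singular vectors of $Z$.

With constant probability, all the drawn points are inliers and they meet every set in (i) with $g$ linear. The matrix $\bar Z$ of their clean versions then has column space $S$ and $r$-th singular value at least $\kappa$. Also $\|Z-\bar Z\|\le\sqrt q\,\varepsilon$, so $\|P_{\hat S^\perp}Z\|\le\sqrt q\,\varepsilon$. Hence
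$$\kappa\,\|P_{\hat S^\perp}P_S\|\le\|P_{\hat S^\perp}\bar Z\|\le2\sqrt q\,\varepsilon.$$
A constant number of repetitions raises the success probability to $0.99$. ∎
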